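\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem*{problem}{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\BB}{\mathbb B}
\newcommand{\T}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Kn}[1]{\mathrm{K3}^{[#1]}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\OGs}{\mathrm{OG6}}
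\newcommand{\OGt}{\mathrm{OG10}}
\newcommand{\la}[1]{\langle #1\rangle}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sign}{sign}

\title[Algebraically trivial automorphisms of IHS manifolds]
{A short proof of the classification of algebraically trivial
automorphisms of IHS manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Muller classified the groups of automorphisms of the known irreducible
holomorphic symplectic manifolds that fix the N\'eron--Severi lattice
pointwise and act with composite order on the second cohomology. We give a
short proof of this classification. All cases, with trivial or nontrivial
discriminant action, follow from one existence statement and one uniqueness
statement for a single class of cyclotomic lattices. For nontrivial actions
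of $2$-power order, the reduction uses an odd unimodular overlattice in place
of the Mukai lattice.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a projective \emph{irreducible holomorphic symplectic} (IHS)
manifold. We equip $\Lambda=H^2(X,\Z)$ with the Beauville--Bogomolov--Fujiki
form and write $\rho_X\colon\Aut(X)\to O(\Lambda)$ for the natural action. By
a \emph{pair of index $m$} we mean a pair $(X,G)$, where
$\ker\rho_X\le G\le\Aut(X)$ is a finite group acting trivially on $\NS(X)$
and $[G:\ker\rho_X]=m$. The pair is \emph{stable} if $G$ acts trivially on
$\Lambda^\vee/\Lambda$, and \emph{nonstable} otherwise. Two pairs are
\emph{equivalent} if they are joined by a chain of deformations and
birational conjugations. An integer $m\ge2$ is \emph{composite} if it is not
prime.

\begin{problem}
For each known deformation type $\T$, find the indices that occur, and
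determine the pairs by lattice data.
\end{problem}

For K3 surfaces, the question goes back to Vorontsov and Kond\=o
\cite{Kon92}; an arithmetic treatment is given by Bayer-Fluckiger
\cite{Bay23}. Brandhorst and Cattaneo \cite{BC23} settled the case of odd
prime index for all known types. Composite indices were treated by Muller,
whose main results \cite[Theorems 1.2, 6.1, 1.3 and 1.4]{Mul26} are the
following four theorems. We reprove all of them, without using any result of
that paper.

\begin{theo}[see Section~\ref{sec:stable}]\label{thA}
Let $m$ be composite. A stable pair of type $\T$ and index $m$ exists
precisely in the following cases:
\begin{enumerate}[\rm(1)]
\item $\T=\Kum_n$ $(n\ge2)$, and either $m\in\{4,6,12\}$, or $m=9$ and
$n+1=x^2+xy+y^2$ for coprime integers $x,y$;
\item $\T=\OGs$ and $m\in\{4,6,9,12\}$;
\item $\T=\mathrm{K3}$, $\Kn n$ $(n\ge2)$ or $\OGt$, and
\[m\in\{4,6,8,9,12,14,16,18,21,22,25,27,28,33,36,42,44,66\}.\]
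\end{enumerate}
\end{theo}

\begin{theo}[see Section~\ref{sec:stable}]\label{thB}
Let $(X,G)$ be a stable pair of known type and composite index $m$. Extend a
generator of $\rho_X(G)$ to an isometry $g$ of the Mukai lattice
$M\supseteq\Lambda$, by the identity on $\Lambda^\perp$. Then $m$ and the
genus of the invariant lattice $M^g$ determine $\la g$ up to conjugacy in
$O(M)$.
\end{theo}

\begin{theo}[see Section~\ref{sec:nonstable}]\label{thC}
Let $m$ be composite. A nonstable pair of known type $\T$ and index $m$
exists precisely in the following cases:
\[\renewcommand\arraystretch{1.3}
\begin{array}{c|cccccccc}
\T&\Kn3&\Kn4&\Kn6&\Kn8&\Kn{14}&\Kn{24}&\OGs&\OGt\\\hline
m&4,8,16,32&6,18&10,50&14&26&46&4,8&6,18
\end{array}\]
\end{theo}

\begin{theo}[see Section~\ref{sec:nonstable}]\label{thD}
The invariant and coinvariant lattices $\Lambda^G$, $\Lambda_G$ of the pairs
in Theorem~\ref{thC} are those listed in Appendix~\ref{app}. Each tuple
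$(\T,m,\Lambda^G,\Lambda_G)$ belongs to exactly one equivalence class of
pairs, except that the tuple with $(\T,m)=(\Kn{24},46)$ belongs to exactly
three.
\end{theo}

\begin{rem}
The entry $\Kn9$ printed for $m=14$ in \cite[Theorem 1.3]{Mul26} is a
misprint for $\Kn8$, which is the type given in \cite[Appendix C]{Mul26}.
\end{rem}

In \cite{Mul26}, a nonstable isometry is extended to the Mukai lattice, where
its minimal polynomial becomes $\Phi_1\Phi_2\Phi_m$. One must then glue three
lattices, classify dyadic hermitian lattices with three Jordan constituents,
and compute orbits of sublattices in order to return to $\Lambda$. Existence
relies on a computation of Hilbert symbols through quadratic defects, and
uniqueness on the hermitian Miranda--Morrison theory of \cite{BH23}. Three
observations make all of this unnecessary.
\begin{enumerate}[\rm(1)]
\item The factor $\Phi_2$ can be avoided. If $m$ is not a prime power, then
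$\Lambda=\Lambda^G\oplus\Lambda_G$. In the other nonstable cases, $\Lambda$
is the even sublattice of an odd unimodular lattice with the same isometry
group, and nonstability says that $\Phi_m$ has odd multiplicity
(Lemma~\ref{parity}).
\item In the lattices that remain, the discriminant group is killed by the
ramified prime of $\Q(\zeta_m)$. Its isometries are lifted by one contraction
argument and one quasi-reflection, in the same way at $2$ as at odd primes
(Lemma~\ref{lift} and Theorem~\ref{unique}).
\item The reciprocity obstruction to existence need not be computed, because
Milgram's formula detects it (Proposition~\ref{exist}).
\end{enumerate}

The general plan, through periods, hermitian lattices and strong
approximation, is that of \cite{BC23} and \cite{Mul26}. The splitting in (1)
is classical; see \cite{Bay23}. Lemma~\ref{parity} uses Wall's form
\cite{Wal63}. It is related to the square conditions of Gross--McMullen
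\cite{GM02} and to their version for Salem polynomials on the $\OGs$ lattice
\cite{BMS26}. Lemma~\ref{selfdual} is a special case of Jacobowitz's
classification \cite{Jac62}, and Hensel lifting of Gram matrices is a
standard device; compare \cite{BV23}. For the control of determinants in
unitary groups, in particular by quasi-reflections, see \cite{Shi64,Kir19}.

\subsection*{Plan of the paper}
Section~\ref{sec:prelim} states the general results that we quote and
translates the problem into lattice theory. Section~\ref{sec:reduction}
reduces it to what we call elementary lattices. These are constructed in
Section~\ref{sec:construct}, and their uniqueness is proved in
Section~\ref{sec:conj}. The four theorems follow in Section~\ref{sec:class}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Integer lattices}
Lattices are integral and nondegenerate, but possibly odd. Root lattices are
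negative definite, and $U$ is the hyperbolic plane. For all $j\ge1$, we let
$D_j$ be the even sublattice of $\la{-1}^j$. We put $\Delta_L=L^\vee/L$. An
isometry $\Delta_L\to\Delta_{L'}$ is to preserve the $\Q/2\Z$-valued
quadratic forms if $L$ and $L'$ are even, and the $\Q/\Z$-valued bilinear
forms otherwise. An isometry of $L$ is \emph{stable} if it is trivial on
$\Delta_L$. We use the following facts from \cite[Section 1]{Nik80} and
\cite[Chapters 4 and 15]{CS99}.
\begin{enumerate}[\rm(L1)]
\item The genus of an even lattice $L$ is determined by $\Delta_L$ and the
signature $(s_+,s_-)$. The residue $\sign\Delta_L\coloneqq s_+-s_-\bmod 8$
depends only on $\Delta_L$ (Milgram's formula).
\item An indefinite lattice of rank at least $3$ is alone in its genus if it
is $p$-elementary, or if it is even with cyclic discriminant group. So is an
even lattice of rank at most $2$ with $|\det|\le5$. An indefinite unimodular
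lattice is determined by its signature and parity.
\item The unimodular lattices containing $F$ and $T$ as mutual orthogonal
complements correspond, by taking graphs, to the \emph{glue maps}, that is,
the isomorphisms $\Delta_F\to\Delta_T$ reversing the sign of the bilinear
forms. If $F$ and $T$ are even, the overlattice is even exactly when the
quadratic forms are reversed. Isometries $F\to F'$ and $T\to T'$ extend to
the overlattices exactly when they are compatible with the glue maps.
\end{enumerate}
For an odd prime $p$, put $s=(-1)^{(p-1)/2}$ and
$B_p=\begin{psmallmatrix}2s&1\\1&(s-p)/2\end{psmallmatrix}$. This even
lattice has discriminant form $\la{-2/p}$ on $\Z/p$. Its signature is $(1,1)$
if $s=1$ and $(0,2)$ if $s=-1$.

\subsection{Hermitian lattices}
Fix $m\ge3$ and $\zeta=e^{2\pi i/m}$. Let $E=\Q(\zeta)$ and
$K=\Q(\zeta+\zeta^{-1})$, with rings of integers $\OO$ and $R$. The different
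of $K/\Q$ has a generator $\delta$, and the different of $E/K$ is
$\fd=(\zeta-\zeta^{-1})\OO$. We recall the following from \cite{Was97}.

If $m$ is not a prime power, then $\Phi_m(1)=1$ and $1-\zeta$ is a unit. Put
$\xi=\zeta$ if $m=p^k$, and $\xi=-\zeta$ if $m=2p^k$ with $p$ odd. In these
two \emph{ramified cases}, set
\[\pi=1-\xi,\qquad \beta=\pi\bar\pi=\pi+\bar\pi,\qquad \fp=\beta R.\]
Then $\fp$ is the only prime of $K$ ramified in $E$, and
$\OO/\pi\OO=R/\fp=\F_p$. Moreover, $\fd=\pi\OO$ for odd $p$ and
$\fd=\pi^2\OO$ for $p=2$. For all other $m$, the \emph{unramified case}, we
have $\fd=\OO$, the elements $1\pm\zeta$ are units, and we set $\pi=1$. The
class group of $E$ is trivial if $\varphi(m)\le20$. If $\varphi(m)=22$, it
has order $3$, and complex conjugation acts on it by inversion.

\begin{defin}
A \emph{$\Phi_m$-lattice} is a lattice $T$ with an isometry $h$ such that
$\Phi_m(h)=0$. We view it as an $\OO$-module of rank $d$, with $\zeta$ acting
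as $h$, and we write $r=d\varphi(m)$ for its rank over $\Z$.
\begin{enumerate}[\rm(1)]
\item $T$ is \emph{of K3 type} if it has signature $(2,r-2)$ and
$\omega\cdot\bar\omega>0$ for some $\omega\in T\otimes\CC$ with
$h\omega=\zeta\omega$.
\item $T$ is \emph{elementary} if $\pi T^\vee\subseteq T$. In the ramified
cases we then put $a=\dim_{\F_p}\Delta_T$.
\end{enumerate}
An isometry $h$ of an arbitrary lattice $L$ is \emph{admissible} (of order
$m$) if $(h-1)\Phi_m(h)=0$ and $L_h\coloneqq\ker\Phi_m(h)$ is of K3 type.
\end{defin}

Put $\tau(z)=\Tr_{E/\Q}(z/\delta)$. For a $\Phi_m$-lattice $T$, there is a
unique hermitian form $H$ on $V=T\otimes\Q$, linear in the first variable,
with $x\cdot y=\tau(H(x,y))$. We write $Q(x)=H(x,x)$. Then
\[T^\vee=\{x\in V: H(x,T)\subseteq\fd^{-1}\}.\]
The lattice is of K3 type if and only if $H/\delta$ has signature $(1,d-1)$
at the given real place of $K$ and is negative definite at the others. If $T$
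is elementary, then $H$ is unimodular on $T_\fq$ for each unramified prime
$\fq$ of $K$.

In the ramified cases, $\tau$ induces isomorphisms
\begin{equation}\label{tau}
\pi^{-1}\fd^{-1}/\fd^{-1}\xrightarrow{\ \sim\ }\tfrac1p\Z/\Z,\qquad
\fp^{-1}/R\xrightarrow{\ \sim\ }\tfrac2p\Z/2\Z.
\end{equation}
Indeed, all four groups have order $p$, and the maps are nonzero by the
definition of the different. If $T$ is elementary and $x,y\in T^\vee$, then
$H(x,y)\in\pi^{-1}\fd^{-1}$ and $Q(x)\in K\cap\pi^{-1}\fd^{-1}=\fp^{-1}$.
Hence $x\cdot y\bmod\Z$ determines $H(x,y)\bmod\fd^{-1}$, and
$x^2\bmod2\Z$ determines $Q(x)\bmod R$. In particular, $T$ is even if and
only if $Q(T)\subseteq R$. Also $x^2\in\frac2p\Z$, so that
\begin{equation}\label{aeven}
\text{for $p=2$, the bilinear form on $\Delta_T$ is alternating and $a$ is even.}
\end{equation}

We quote three classical results on hermitian forms over $E/K$.
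Determinants are taken modulo norms.
\begin{enumerate}[\rm(H1)]
\item At a finite place, a hermitian space is determined by its rank and
determinant, and the latter has at most two possible values. At an unramified
place, unimodular lattices have orthonormal bases. At a ramified place, some
unit is not a norm. See \cite{Jac62} and \cite[Chapter 10]{Sch85}.
\item (Landherr) A hermitian space over $E$ is determined by its completions.
Local spaces of the same rank, one for each place of $K$, come from a global
space if and only if the number of nontrivial determinants is finite and
even. See \cite[Chapter 10, \S6]{Sch85}.
\item (Strong approximation) If $V$ has rank $1$ or is indefinite at some
real place, then $SU(V)$ is dense in its group of finite adelic points. See
\cite{Shi64} or \cite[Theorem 7.12]{PR94}.
\end{enumerate}

\subsection{IHS manifolds}
The table below gives the lattice $\Lambda$, the monodromy group $\Gamma$
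\cite{Mar11,Mon16,MR21,Ono22} and the Mukai lattice $M$ of each known type.
The lattice $\Lambda$ has signature $(3,b_2-3)$, and it is primitive in $M$
with positive definite complement. The group $O^+$ consists of the isometries
preserving the orientation of positive $3$-spaces.
\[\renewcommand\arraystretch{1.2}
\begin{array}{c|ccc}
\T&\Lambda&\Gamma&M\\\hline
\Kum_n&U^3\oplus\la{-2n-2}&\{f\in O^+: f=\det f\text{ on }\Delta_\Lambda\}&U^4\\
\OGs&U^3\oplus\la{-2}^2&O^+&U^5\\
\mathrm{K3}&U^3\oplus E_8^2&O^+&\Lambda\\
\Kn n&U^3\oplus E_8^2\oplus\la{2-2n}&\{f\in O^+: f=\pm1\text{ on }\Delta_\Lambda\}&U^4\oplus E_8^2\\
\OGt&U^3\oplus E_8^2\oplus A_2&O^+&U^5\oplus E_8^2
\end{array}\]
In every case, $\Gamma$ acts on $\Delta_\Lambda$ through a group of order at
most $2$. If $n-1$ is prime, then $\Gamma=O^+$ for $\Kn n$ as well. An
admissible isometry of $\Lambda$ has determinant $1$. It lies in $O^+$,
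because it rotates a positive plane and fixes a positive vector orthogonal to
it.

All markings are taken in one fixed component of the moduli space of marked
manifolds of type $\T$; the group $\Gamma$ acts on this component. We use the
following results.
\begin{enumerate}[\rm(T1)]
\item The period map of the component is a surjective local isomorphism, and
manifolds with the same period are bimeromorphic
\cite[Theorem 2.2]{Mar11}.
\item If $\NS(X)$ contains a class of positive square, then $X$ is projective
\cite[Theorem 3.11]{Huy99}. A monodromy operator that preserves the Hodge
structure and fixes an ample class comes from an automorphism
\cite[Theorem 1.3]{Mar11}.
\item The group $\ker\rho_X$ is finite \cite[Proposition 9.1]{Huy99} and
invariant under deformation \cite[Theorem 2.1]{HT13}.
\end{enumerate}

\subsection{A moduli classification}
The following argument is modeled on \cite[Section 3]{BC23}. We use only very
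general periods, so no chamber decomposition is needed.

\begin{propo}\label{moduli}
Let $(X,G)$ be a marked pair of index $m\ge3$.
\begin{enumerate}[\rm(1)]
\item The group $\rho_X(G)$ has a unique generator $h$ acting on
$H^{2,0}(X)$ by $\zeta$. It is admissible, and its $O(\Lambda)$-conjugacy
class is invariant under equivalence.
\item Every admissible $h\in\Gamma$ arises in this way, from exactly one
equivalence class of pairs.
\end{enumerate}
In particular, if $\Gamma=O^+$, then the equivalence classes of pairs
correspond bijectively to the $O(\Lambda)$-conjugacy classes of admissible
isometries.
\end{propo}

\begin{proof}
(1) Let $\omega$ span $H^{2,0}(X)$. If $f\in O(\Lambda)$ fixes $\omega$ and
is trivial on $\NS(X)$, then $(f-1)\Lambda\subseteq\NS(X)\cap\NS(X)^\perp=0$.
So $\rho_X(G)$ acts faithfully on $\CC\omega$, which gives $h$. The image of
$\Phi_m(h)$ is orthogonal to $\omega$, hence lies in $\NS(X)$ and is killed
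by $h-1$. The lattice $\Lambda_h$ is of K3 type, because its complexification
contains $\omega$ and it is orthogonal to an ample class. In a family of
pairs, the action on $H^2$ and the character on $H^{2,0}$ are locally
constant, and birational maps induce Hodge isometries. This proves (1).

A birational self-map fixing an ample class is biregular, so the first step
above also gives
\[G=\{f\in\Bir(X): f^*|_{\NS(X)}=\id,\ (f^*)^m\omega=\omega\}.\]
Therefore two pairs of index $m$ on birational manifolds are birationally
conjugate.

(2) Let $W$ be the $\zeta$-eigenspace of $h$. It is isotropic since
$\zeta^2\ne1$, so the ball
$\BB=\{[\omega]\in\mathbb P(W):\omega\cdot\bar\omega>0\}$ lies in the period
domain. By Galois conjugation, no nonzero $t\in\Lambda_h$ is orthogonal to
$W$. Removing from $\BB$ the countably many complex hyperplanes $t^\perp$
thus leaves a nonempty connected set $\BB^\circ$. A marked manifold $X$ with
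period in $\BB$ has $\NS(X)=\Lambda^h$ exactly when its period lies in
$\BB^\circ$. Since $\Lambda^h$ is hyperbolic, (T2) and (T3) show that
$(X,\rho_X^{-1}\la h)$ is then a pair of index $m$. Every marked pair with
isometry $h$ is of this form.

By (T1) and the preceding paragraph, each point of $\BB^\circ$ defines
exactly one equivalence class. It remains to see that this class is locally
constant. The finite group $G$ acts on the universal deformation of $X$. The
period map identifies the base equivariantly with an open subset of the
period domain, so $G$ acts fiberwise over a neighborhood of the period of $X$
in $\BB$. It acts faithfully on the nearby fibers, with image $\la h$ in
$O(\Lambda)$. By (T3), it is the full preimage of $\la h$ on each of them.
This proves (2).

For the last assertion, note that $O(\Lambda)=O^+\times\{\pm1\}$.
\end{proof}

\section{Lattice-theoretic reduction}\label{sec:reduction}

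\subsection{Type study}
We first show that all the lattices we meet are elementary.

\begin{lem}\label{unimod}
Let $g$ be an admissible isometry of a unimodular lattice $L$. Then $L_g$ is
elementary. It is unimodular if $m$ is not a prime power.
\end{lem}

\begin{proof}
By (L3), $g$ is trivial on the discriminant group of $L_g$, which is thus
killed by $1-\zeta$.
\end{proof}

A stable isometry of $\Lambda$ extends to $M$ by the identity on
$\Lambda^\perp$, so Lemma~\ref{unimod} covers the stable case.

\begin{lem}\label{types}
Let $h\in\Gamma$ be admissible and nonstable, and put $N=\Lambda^h$ and
$T=\Lambda_h$. Then one of the following holds:
\begin{enumerate}[\rm(1)]
\item $m=2p^k$ with $p$ odd, and $\T=\Kn{p+1}$ or $(\T,p)=(\OGt,3)$.
Moreover, $\Lambda=N\oplus T$, and $T$ is elementary with
$\Delta_T\simeq\la{-2/p}$.
\item $m=2^k$, and $\T=\Kn3$ or $\OGs$.
\end{enumerate}
\end{lem}

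\begin{proof}
The action on $\Delta_\Lambda$ has order $2$, so $m$ is even. Since
$\det h=1$, we have $\T\ne\Kum_n$. Thus either $\T=\OGs$, or
$\Delta_\Lambda$ is cyclic and $h=-1$ on it.

Let $m=2^k$ and $\T\neq\OGs$. Substituting $-1$ into $(h-1)\Phi_m(h)=0$ gives
$4\Delta_\Lambda=0$. As $-1\ne1$ on this group, it is $\Z/4$, and $\T=\Kn3$.

If $m$ is not a prime power, then $\Phi_m(1)=1$ gives $\Lambda=N\oplus T$,
and $\Delta_T\ne0$ by nonstability. Since $1-\zeta^2$ kills $\Delta_T$ and
$1-\zeta$ is a unit, $1+\zeta$ kills $\Delta_T$. Hence $m=2p^k$ with $p$ odd,
$T$ is elementary, and $\T\neq\OGs$. On $\Delta_N$ the isometry $h$ equals
both $1$ and $-1$. As $\Delta_\Lambda$ is cyclic, we get $|\Delta_N|\le2$ and
$|\Delta_T|=p$. This leaves the stated types, and for them the $p$-part of
$\Delta_\Lambda$ is $\la{-2/p}$.
\end{proof}

\subsection{From monodromies to isometries of odd unimodular lattices}
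\label{sec:odd}
For $\T=\Kn3$ and $\T=\OGs$, respectively, $\Lambda$ is the even sublattice
of
\[I=U^3\oplus E_8^2\oplus\la{-1}\qquad\text{and}\qquad I=U^3\oplus\la{-1}^2.\]
In both cases $I=\{x\in\Lambda^\vee:x^2\in\Z\}$, so $O(\Lambda)=O(I)$.

\begin{lem}\label{parity}
Let $h\in O(I)$ be admissible of order $2^k$, and let $C=I_h$ have rank $d$
over $\OO$. Then $h|_\Lambda$ is nonstable if and only if $d$ is odd. In that
case the lattice $C$ is odd.
\end{lem}

\begin{proof}
Let $w\in I$ be characteristic, that is, $w\cdot y\equiv y^2\bmod2$ for all
$y\in I$. Then $\Lambda^\vee=I+\Z\frac w2$, and $u=(w-hw)/2$ lies in $C$.
Since $h$ is trivial on $I/\Lambda$, it is nonstable on $\Lambda$ exactly
when $u^2$ is odd. It therefore suffices to prove $u^2\equiv d\bmod 2$.

Consider the integer-valued form $S(x,y)=(2\pi^{-1}x)\cdot y$ on the
elementary lattice $C$. From $\pi^{-1}+\bar\pi^{-1}=1$ we get
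$S(x,y)+S(y,x)=2\,x\cdot y$. So $S(y,y)=y^2$, and $S$ is symmetric modulo
$2$. It induces a nondegenerate form on $C/\pi C^\vee\simeq\F_2^{d-a}$, and
\[S(u,y)=w\cdot y\equiv S(y,y)\pmod 2\qquad\text{for all }y\in C.\]
If the induced form is alternating, then $d-a$ is even and the class of $u$
is zero. Otherwise it has an orthonormal basis, whose sum is the class of
$u$. In both cases $u^2=S(u,u)\equiv d-a$, and $a$ is even by \eqref{aeven}.
\end{proof}

Call a lattice \emph{alternating of length $a$} if its discriminant group is
$(\Z/2)^a$ with an alternating bilinear form. The next lemma serves to list
the lattices $I^h$ and $I_h$.

\begin{lem}\label{genus}
The genus of an odd alternating lattice $L$ is determined by its signature
$(s_+,s_-)$ and its length $a$. There is none of signature $(1,4)$ and
length $4$.
\end{lem}

\begin{proof}
Lift a symplectic basis of $\Delta_L$ to $L^\vee$. Adding an odd vector of
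$L$ where necessary, we make the squares of the lifts even. Their $\Z_2$-span
$P$ splits off $L^\vee\otimes\Z_2$, and $P(2)$ is even unimodular with Arf
invariant zero. Hence $L\otimes\Z_2\simeq U(2)^{a/2}\oplus L_0$, with $L_0$
odd and unimodular. The determinant of $L_0$ is $(-1)^{s_-+a/2}$, and its
oddity is $s_+-s_-$ by the oddity formula. Together with the rank, these
invariants determine $L_0$; see \cite[Chapter 15, \S\S5 and 7]{CS99}. At odd
primes, $L$ is unimodular of known determinant. In the last case of the
statement, we would have $L_0=\la t$ with both $t\equiv1$ and
$t\equiv-3\bmod8$.
\end{proof}

\section{Constructing isometries from hermitian lattices}\label{sec:construct}

\subsection{Local structure}\label{sec:local}
In this subsection we are in a ramified case, and all rings, ideals and
lattices are completed at $\fp$. Duals are taken with respect to $\fd^{-1}$,
and a lattice $L$ is \emph{even} if $Q(L)\subseteq R$. Fix a generator $e$ of
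$\fd^{-1}$. Put $c=1/2$ for odd $p$ and $c=1/\pi$ for $p=2$. Then
\begin{equation}\label{c}
c+\bar c=1,\qquad c\in\pi\fd^{-1},\qquad c\,(K\cap\pi\fd)\subseteq\pi\fd.
\end{equation}
For $p=2$, the last inclusion holds because $K\cap\pi^3\OO=\fp^2$.

Let $T$ be elementary. Let $x_1,\dots,x_a\in T^\vee$ lift a basis of
$\Delta_T$, and let $P$ be their $\OO$-span. By \eqref{tau} and the
nondegeneracy of $\Delta_T$, their Gram matrix lies in
$\pi^{-1}e\,GL_a(\OO)$. So $P^\vee=\pi P$. As
$H(T^\vee,P)\subseteq\pi^{-1}\fd^{-1}$, we can write $T^\vee=P\oplus L$.
Dualizing and comparing indices, we find
\begin{equation}\label{split}
T=\pi P\oplus L,\qquad L=L^\vee,\qquad\operatorname{rank}L=d-a.
\end{equation}
The summand $\pi P$ is even, so $L$ has the same parity as $T$.

\begin{lem}\label{selfdual}
Let $L=L^\vee$ be nonzero.
\begin{enumerate}[\rm(1)]
\item If $L$ is even, it is an orthogonal sum of planes
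$\begin{psmallmatrix}0&e\\\bar e&0\end{psmallmatrix}$.
\item For $p=2$, the odd lattices $L$ of a given rank are classified by their
determinant, and both determinants occur.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $x\in L$ primitive and $y\in\pi L$ with $H(y,x)=c$. Since
$Q(y)\in\fp$, the polynomial $Q(x+ty)=Q(x)+t+t^2Q(y)$ has a root $t\in R$. So
we may assume $Q(x)=0$. Choose $z\in L$ with $H(x,z)=e$, and replace it by
the isotropic vector $z-ce^{-1}Q(z)x$. The plane spanned by $x$ and $z$
splits off, and we conclude by induction.

(2) The form $\beta H$ is unimodular. Modulo $\pi$ it is a nonalternating
symmetric form over $\F_2$, so it has an orthonormal basis there. By
Gram--Schmidt, $\beta H$ is diagonal with unit entries. For $t\in\fp$, the
norms $(1+t\pi)(1+t\bar\pi)=1+(t+t^2)\beta$ exhaust $1+\fp^2$. Hence each
entry can be made $1$ or $u=1+\beta$, and $u$ is not a norm by (H1). The
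vector $(1,\pi)$ of $\la{u,u}$ has length $u^2$, which is a norm, so
$\la{u,u}\simeq\la{1,1}$. This leaves $\la{1,\dots,1}$ and
$\la{1,\dots,1,u}$.
\end{proof}

Odd lattices occur only for $p=2$, since $K\cap\fd^{-1}=R$ for odd $p$.

\begin{lem}\label{lift}
Let $T$ and $T'$ be the completions of two elementary $\Phi_m$-lattices of
the same parity, and suppose that they span isometric hermitian spaces. Then
every isometry $\psi\colon\Delta_T\to\Delta_{T'}$ is induced by a hermitian
isometry $T\to T'$.
\end{lem}

\begin{proof}
Choose lifts $x_i$ of a basis of $\Delta_T$, and lifts $x_i'$ of its image
under $\psi$. In the odd case, add an odd lattice vector where necessary to
make all their squares even. By \eqref{tau}, the difference $Y'-Y$ of their
Gram matrices has entries in $\fd^{-1}$ and diagonal in $R$. The entries of
$Y^{-1}$ lie in $\pi\fd$. Taking upper triangular parts and multiplying the
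diagonals by $c$, we obtain from \eqref{c}
\[Y'-Y=C+C^*,\qquad Y^{-1}=B+B^*,\qquad
C\in M_a(\fd^{-1}),\quad B\in M_a(\pi\fd).\]
The map $Z\mapsto C-ZBZ^*$ is a contraction of $M_a(\fd^{-1})$. Let $Z$ be
its fixed point, and put $A=1+ZY^{-1}$. Then $A\equiv1\bmod\pi$, and
\[AYA^*=Y+(Z+ZBZ^*)+(Z+ZBZ^*)^*=Y'.\]
Thus $\sum_jA_{ij}x_j\mapsto x_i'$ is an isometry $P\to P'$ inducing $\psi$.
The complements $L$ and $L'$ in \eqref{split} now have the same rank, parity
and determinant. They are isometric by Lemma~\ref{selfdual}.
\end{proof}

\subsection{Existence of elementary lattices}
We return to global notation.

\begin{propo}\label{exist}
Let $d\ge1$ and $r=d\varphi(m)$.
\begin{enumerate}[\rm(1)]
\item A nondegenerate finite quadratic form $\Delta$ is the discriminant form
of an even elementary $\Phi_m$-lattice of K3 type and $\OO$-rank $d$ if and
only if $\sign\Delta\equiv4-r\bmod8$ and
\begin{enumerate}[\rm(a)]
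\item in the unramified case, $\Delta=0$;
\item in the ramified cases, $\Delta\simeq(\Z/p)^a$, its values lie in
$\frac2p\Z/2\Z$, and $d-a$ is even and nonnegative.
\end{enumerate}
\item If $m=2^k$ and $0\le a<d$ is even, then there is an odd elementary
$\Phi_m$-lattice of K3 type and $\OO$-rank $d$ with discriminant group
$(\Z/2)^a$.
\end{enumerate}
\end{propo}

\begin{proof}
(1) Necessity follows from (L1), \eqref{tau}, \eqref{split} and
Lemma~\ref{selfdual}(1).

For the converse, we prescribe local data. At the real places we take the
signatures of K3 type, and at the unramified primes the lattice
$\la{1,\dots,1}$. At $\fp$, we use \eqref{tau} to lift a Gram matrix of
$\Delta$ to a hermitian matrix. It defines a lattice $P$ with $P^\vee=\pi P$,
and we take $\pi P\oplus L$, where $L$ is a sum of $(d-a)/2$ planes as in
Lemma~\ref{selfdual}(1).

If the parity condition in (H2) fails, we change the sign of one diagonal
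entry at one real place, so that it holds. In either case we obtain a global
space. Any $\OO$-lattice in it is unimodular at almost all primes. Modifying
one at finitely many primes gives a lattice $T$ with the prescribed
completions. Then $T$ is even and elementary, with $\Delta_T\simeq\Delta$.
Had a sign been changed, the signature of $T$ would satisfy
$s_+-s_-=4-r\pm4$, contrary to Milgram's formula. So $T$ is of K3 type.

(2) Use the same construction for the discriminant form of $U(2)^{a/2}$, but
with $L$ odd of rank $d-a$. By Lemma~\ref{selfdual}(2), we can choose $L$ so
that the parity condition holds.
\end{proof}

\section{Conjugacy classes of isometries}\label{sec:conj}

\begin{theo}\label{unique}
Let $\varphi(m)\le22$. Let $T$ and $T'$ be elementary $\Phi_m$-lattices of K3
type and of the same parity, isomorphic as $\OO$-modules. Then every isometry
$\psi\colon\Delta_T\to\Delta_{T'}$ is induced by an $\OO$-linear isometry
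$T\to T'$.
\end{theo}

For $\varphi(m)\le20$, the hypothesis on the modules says only that the ranks
agree.

\begin{proof}
In the unramified case, omit all mention of $\fp$. The hermitian spaces $V$
and $V'$ are isometric at every place other than $\fp$. By (H2) their
determinants agree at $\fp$ too, so we may assume $V=V'$. By (H1) and
Lemma~\ref{lift}, for each prime $\fq$ of $K$ there is a
$\sigma_\fq\in U(V_\fq)$ with $\sigma_\fq T_\fq=T'_\fq$, where $\sigma_\fp$
induces $\psi$. We shall make all the determinants
$\varepsilon_\fq=\det\sigma_\fq$ equal to $1$.

The $\varepsilon_\fq$ are local generators of the fractional ideal $\fa$
defined by $\bigwedge^dT'=\fa\bigwedge^dT$. Thus $\fa\bar\fa=\OO$, so
$\fa=\fb\bar\fb^{-1}$, where $\fb$ is the numerator of $\fa$. By hypothesis,
the class $[\fa]=[\fb]^2$ is trivial. Hence $\fb=b\OO$ is principal. Every
element of $E$ of norm $1$ is the determinant of some $\gamma\in U(V)$, and
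we are free to replace $T'$ and $\sigma_\fq$ by $\gamma T'$ and
$\gamma\sigma_\fq$. Taking $\det\gamma=\bar b/b$, we make all
$\varepsilon_\fq$ units.

Now $\varepsilon_\fp\equiv\pm1\bmod\pi$, because it has norm $1$. Moreover,
$\xi=1-\pi$ generates $(1+\pi\OO_\fp)/(1+\pi^2\OO_\fp)$. A second
replacement, with $\det\gamma=\pm\xi^j$, therefore gives
$\varepsilon_\fp\equiv1\bmod\pi^2$.

For $\fq\ne\fp$, precompose $\sigma_\fq$ with the map that multiplies one
vector of an orthonormal basis of $T_\fq$ by $\varepsilon_\fq^{-1}$. At
$\fp$, take $x\in T_\fp$ primitive and $y\in\pi T_\fp^\vee\subseteq T_\fp$
with $H(y,x)=c$. Then $Q(x+y)-Q(x)-Q(y)=1$, so some $v\in T_\fp$ satisfies
$Q(v)\notin\fp R_\fp$. The quasi-reflection
\[\theta(z)=z+(\varepsilon_\fp^{-1}-1)\frac{H(z,v)}{Q(v)}\,v\]
is unitary, with determinant $\varepsilon_\fp^{-1}$. Since
$\pi^2\fd^{-1}\subseteq\OO$, we have $(\theta-1)T_\fp^\vee\subseteq T_\fp$.
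So $\theta$ preserves $T_\fp$ and is trivial on $\Delta_T$, and we may
replace $\sigma_\fp$ by $\sigma_\fp\theta$.

The finite adelic points of $SU(V)$ that carry $T$ to $T'$ and induce $\psi$
thus form a nonempty open set. By (H3), it contains an element of $SU(V)$.
\end{proof}

\begin{coro}\label{conj}
Let $\varphi(m)\le20$. Let $g$ and $g'$ be admissible isometries of order $m$
of a unimodular lattice $L$, such that $L^g\simeq L^{g'}$. If $L$ is even, or
if $L_g$ and $L_{g'}$ are both odd, then $g$ and $g'$ are conjugate in
$O(L)$.
\end{coro}

\begin{proof}
Through the glue maps, an isometry $L^g\to L^{g'}$ gives an isometry between
the discriminant forms of $L_g$ and $L_{g'}$. Lift it by Lemma~\ref{unimod}
and Theorem~\ref{unique}, and apply (L3).
\end{proof}

\section{The classification results}\label{sec:class}

By Proposition~\ref{moduli}, it remains to study the admissible
$h\in\Gamma$ of composite order $m$. Put $T=\Lambda_h$. Its rank
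$r=d\varphi(m)$ is even and smaller than $b_2$. So $r\le22$, and $r\le6$ for
$\Kum_n$ and $\OGs$.

\subsection{Trivial discriminant action}\label{sec:stable}
Every stable admissible $h\in O(\Lambda)$ lies in $\Gamma$. Let $g$ be its
extension to $M$, and put $F=M^g$. Then $T=M_g$ is even and elementary by
Lemma~\ref{unimod}.

\begin{proof}[Proof of Theorem~\ref{thA}]
\emph{Necessity.} We apply Proposition~\ref{exist}(1). If $m$ is not a prime
power, then $T$ is unimodular. Hence $r\in\{4,12,20\}$, and $d$ is even if
$m=2p^k$. Solving $r=d\varphi(m)$ gives
\[r=4:\ m=6,12;\qquad r=12:\ m=6,12,14,18,21,28,36,42;\qquad
r=20:\ m=6,12,22,33,44,66.\]
If $m=2^k$, then $d\equiv a\equiv0\bmod2$, so $m\le r$. If $m$ is an odd
prime power, then $m\in\{9,25,27\}$, and $m=9$ if $r\le6$. Finally, let
$\T=\Kum_n$ and $m=9$. Then $d=a=1$, so $F$ is even and positive definite, of
rank $2$ and determinant $3$. Its quadratic form is $2(x^2+xy+y^2)$, and it
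contains a primitive vector of square $2n+2$, namely a generator of
$\Lambda^\perp$.

\emph{Sufficiency.} Consider the following data.
\[\renewcommand\arraystretch{1.2}
\begin{array}{c|ccccccc}
m&12&9&28,36,42&44,66&16&25&27\\\hline
r&4&6&12&20&16&20&18\\
d&1&1&1&1&2&1&1\\
F&U&A_2(-1)&U\oplus E_8&U&U\oplus D_4&B_5&U\oplus A_2
\end{array}\]
In each column, Proposition~\ref{exist}(1) gives a lattice $T$ with
$\Delta_T\simeq\Delta_F(-1)$, and its isometry is stable. Gluing it to
$(F,\id)$ yields an admissible isometry of $U^3$ for $m=12$, of $U^4$ for
$m=9$, and of $U^3\oplus E_8^2$ in the other columns. Taking powers, and
extending by the identity on the remaining summand of $\Lambda$, we obtain
all the orders in (3), and the orders $4,6,12$ in (1) and (2).

For $m=9$, let $v\in F$ be primitive of square $2n+2$, with $n\ge0$. By (L1)
and (L2), the complement of $v$ in $U^4$ is $U^3\oplus\la{-2n-2}$. The
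restricted isometry is stable, because $v$ is fixed. This settles $\Kum_n$.
Taking $n=0$ and adding a summand $\la{-2}$ settles $\OGs$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
We may take the admissible generator. By Theorem~\ref{thA}, we have
$\varphi(m)\le20$. By Corollary~\ref{conj}, it suffices to show that $F$ is
alone in its genus. It is unimodular or $p$-elementary, of even rank, and its
positive index is $1$, $2$ or $3$. If its rank is at least $4$, it is
indefinite and (L2) applies. If its rank is $2$, then $r\in\{6,20,22\}$,
which forces $d=1$ when $m\in\{9,25,27\}$. As $|\det F|$ is $1$ or $p^a$ with
$a\le\min(2,d)$, we get $|\det F|\le5$, and (L2) applies again.
\end{proof}

\begin{rem}
The same gluing describes all admissible isometries of $M$, and thus the
genera tabulated for stable actions in \cite[Appendix C]{Mul26}. If $M$ has
signature $(l_+,l_-)$, their invariant lattices are the even lattices $F$ of
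signature $(l_+-2,\,l_--r+2)$ such that $\Delta_F(-1)$ satisfies
Proposition~\ref{exist}(1), with $\Delta_F=0$ if $m$ is not a prime power.
\end{rem}

\subsection{Nontrivial discriminant action}\label{sec:nonstable}

\begin{proof}[Proof of Theorems~\ref{thC} and~\ref{thD}]
We have $\Gamma=O^+$ for all the types in Lemma~\ref{types}. By
Proposition~\ref{moduli}, we must therefore list the nonstable admissible
isometries up to conjugacy in $O(\Lambda)$.

\smallskip
\emph{Case 1: $m=2p^k$ with $p$ odd.} Here $\Lambda=N\oplus T$, where $T$ is
elementary and $\Delta_T\simeq\la{-2/p}\simeq\Delta_{B_p}$. By
Proposition~\ref{exist}(1), such a $T$ exists if and only if $d$ is odd and
\[r\equiv4\bmod 8\ \text{ for }p\equiv1\bmod4,\qquad
r\equiv6\bmod 8\ \text{ for }p\equiv3\bmod4.\]
The solutions with $r\le22$ are
\[\begin{array}{c|ccccccc}
m&6&18&10&50&14&26&46\\\hline
r&6,14,22&6&4,12,20&20&6&12&22
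\end{array}\]
The lattice $N$ is hyperbolic of rank $b_2-r$. Its discriminant form is the
$2$-part of $\Delta_\Lambda$, which is $\la{-p/2}$ for $\Kn{p+1}$ and $0$ for
$\OGt$. The lattices in Table~\ref{tab1} have these invariants, so they are
$N$ and $T$ by (L1) and (L2). Conversely, for each solution,
$N\oplus T\simeq\Lambda$ by (L1) and (L2), and $\id_N\oplus h$ is admissible
and nonstable.

The conjugacy classes thus correspond to the isomorphism classes of $T$ as a
$\Phi_m$-lattice. By Theorem~\ref{unique}, these are determined by the
underlying $\OO$-module. For $m\ne46$, there is one class. For $m=46$, we
have $d=1$, and there are three modules. All three occur. Indeed, for any
ideal $\fb$, the lattice $\fb\bar\fb^{-1}T$ is everywhere locally isometric
to $T$, and its ideal class is $[\fb]^2[T]$.

\smallskip
\emph{Case 2: $m=2^k$.} We work in the lattice $I$ of Section~\ref{sec:odd},
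and put $F=I^h$ and $C=I_h$. By Lemma~\ref{parity}, both $d$ and $C$ are odd.
By \eqref{aeven}, \eqref{split} and (L3), the lattice $F$ is
\begin{equation}\label{Fcond}
\text{hyperbolic of rank $b_2-r$, and alternating of even length $a<d$.}
\end{equation}
Conversely, let $d$ be odd and let $F$ satisfy \eqref{Fcond}. Take $C$ from
Proposition~\ref{exist}(2). Symplectic spaces of the same dimension over
$\F_2$ are isometric, so $F$ and $C$ glue to an odd unimodular lattice. By
(L2), it is isometric to $I$. The isometry $\id_F\oplus h$ extends to it, and
it is nonstable on $\Lambda$ by Lemma~\ref{parity}. In view of
Corollary~\ref{conj}, the conjugacy classes with given $m$ and odd $d$
correspond bijectively to the isometry classes of lattices \eqref{Fcond}.

To list these, we use the even alternating lattices
\[J_0=U,\qquad J_2=U(2),\qquad J_4=U(2)\oplus D_4,\qquad J_6=U(2)\oplus D_4^2,\]
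where the subscript is the length.

For $\Kn3$, the rank $23-r$ of $F$ is odd, so $a\le22-r$. The form on $F/2F$
has odd rank $23-r-a$, so $F$ is odd. By Lemma~\ref{genus} and (L2), it is
determined by $(r,a)$, and $(r,a)\ne(18,4)$. This leaves the twenty triples
$(m,r,a)$ in Table~\ref{tab2}. They all occur: take $F=\la1$ for $r=22$, take
$F=\la1\oplus D_8^\vee(2)$ for $a=6$, and take $F=J_a\oplus\la{-1}^j$, with
$j\ge1$ fixed by the rank, in the other cases.

For $\OGs$, we have $(m,r)=(4,2)$, $(8,4)$ or $(4,6)$. In the first two cases
$a=0$, so $F$ is unimodular of signature $(1,7-r)$, and
$F=U\oplus\la{-1}^{6-r}$. In the third case, $F$ has signature $(1,1)$. If
$a=0$, it is $U$ or $\la1\oplus\la{-1}$. If $a=2$, then $F(1/2)$ is even and
unimodular, so $F=U(2)$.

By Lemma~\ref{genus} and (L2), the lattice $C$ is $\la1^2$ for $r=2$, it is
$U\oplus\la1\oplus\la{-1}$ for $r=4$, and it is of the form
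$U\oplus J_a\oplus\la{-1}^j$ for $r\ge6$. The lattices $\Lambda^h$ and
$\Lambda_h$ are the even sublattices of $F$ and $C$, which gives
Table~\ref{tab2}. Finally, $\Lambda_h$ has rank $r$ and absolute determinant
$2^{a+2}$, so it determines $(r,a)$. The only two classes with the same
$(\T,m,r,a)$ have $\Lambda^h=U$ and $\Lambda^h=U(2)$. Hence distinct classes
have distinct tuples.
\end{proof}

\appendix
\section{Tables of results}\label{app}

Tables~\ref{tab1} and~\ref{tab2} list the nonstable pairs of composite index.
Each entry $(m,r)$ in a row stands for one equivalence class, except for
$(46,22)$, which stands for three. Recall that $D_1=\la{-4}$,
$D_2=\la{-2}^2$ and $D_3=A_3$. Several lattices are written with other
orthogonal decompositions than in \cite{Mul26}.

\begin{table}[!ht]
\caption{Twice an odd prime power}\label{tab1}
\centering\small\renewcommand\arraystretch{1.4}
$\begin{array}{cccc}
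\T&(m,r)&\Lambda^G&\Lambda_G\\\hline
\OGt&(6,6),(6,14),(6,22),(18,6)&U\oplus E_8^{(22-r)/8}&U^2\oplus E_8^{(r-6)/8}\oplus B_3\\
\Kn4&(6,6),(6,14),(6,22),(18,6)&\la2\oplus E_8^{(22-r)/8}&U^2\oplus E_8^{(r-6)/8}\oplus B_3\\
\Kn6&(10,4),(10,12),(10,20),(50,20)&U\oplus\la{-2}\oplus E_8^{(20-r)/8}&U\oplus E_8^{(r-4)/8}\oplus B_5\\
\Kn8&(14,6)&\la2\oplus E_8^2&U^2\oplus B_7\\
\Kn{14}&(26,12)&U\oplus\la{-2}\oplus E_8&U\oplus E_8\oplus B_{13}\\
\Kn{24}&(46,22)&\la2&U^2\oplus E_8^2\oplus B_{23}\\\hline
\end{array}$
\end{table}

\begin{table}[!ht]
\caption{Powers of $2$}\label{tab2}
\centering\small\renewcommand\arraystretch{1.3}
$\begin{array}{ccccc}
\T&(m,r)&a&\Lambda^G&\Lambda_G\\\hline
\Kn3&(4,2)&0&U\oplus D_{19}&\la2^2\\
&(8,4)&0&U\oplus D_{17}&U\oplus U(2)\\
&(4,6),(4,10),(4,14),(4,18)&0&U\oplus D_{21-r}&U^2\oplus D_{r-4}\\
&(8,12),(8,20),(16,8),(32,16)&0&U\oplus D_{21-r}&U^2\oplus D_{r-4}\\
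&(4,22)&0&\la4&U^2\oplus D_{18}\\
&(4,6),(4,10),(4,14),(4,18)&2&U(2)\oplus D_{21-r}&U\oplus U(2)\oplus D_{r-4}\\
&(8,12),(8,20)&2&U(2)\oplus D_{21-r}&U\oplus U(2)\oplus D_{r-4}\\
&(4,10),(4,14)&4&U(2)\oplus D_4\oplus D_{17-r}&U\oplus U(2)\oplus D_4\oplus D_{r-8}\\
&(4,14)&6&\la4\oplus D_8^\vee(2)&U\oplus U(2)\oplus D_4^2\oplus D_2\\\hline
\OGs&(4,2)&0&U\oplus D_4&\la2^2\\
&(8,4)&0&U\oplus D_2&U\oplus U(2)\\
&(4,6)&0&U&U^2\oplus D_2\\
&(4,6)&0&U(2)&U^2\oplus D_2\\
&(4,6)&2&U(2)&U\oplus U(2)\oplus D_2\\\hline
\end{array}$
\end{table}

\clearpage
\end{document}
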